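\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Sharp limits of ``extraordinary'' modulation instability in optics and hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A periodic modulation can be amplified at frequencies outside the Bespalov-Talanov and Benjamin-Feir band. So far, this effect has been quantified for special exact solutions and for infinitely weak signals. We find the largest gain that the nonlinear Schr\"odinger equation allows for periodic inputs of arbitrary shape and depth, over any distance. At mean power $P$ and frequency $\omega>2\sqrt P$ it equals $\omega^2/(\omega^2-4P)$, so that the optimum of the linear theory is never exceeded. The bound has a sharp extension to non-integrable media with loss, amplification and variable dispersion of either sign. We also prove a saturation law that holds across the band edge, and show that the A-type doubly periodic waves are asymptotically the best amplifiers of a weak seed.
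\end{abstract}

\maketitle

\section{Introduction}

The modulation instability (MI) of a continuous wave (CW) was found in the 1960s in optics \cite{BT} and in hydrodynamics \cite{BF}. In normalised units, a CW of power $P$ amplifies weak modulations exponentially if their frequency is below $2\sqrt P$. The later stage of this growth is described by the Akhmediev breathers \cite{AK}, which belong to a three-parameter family of solutions of the nonlinear Schr\"odinger equation (NLSE) \cite{AEK}.

Conforti \emph{et al.} \cite{Conforti} noticed that the A-type members of this family amplify sidebands beyond the cut-off. Vanderhaegen \emph{et al.} \cite{Source} observed the effect in a fiber and in a water tank. They named it ``extraordinary'' MI and interpreted it as a nonlinear widening of the unstable band. Nikoli\'c \emph{et al.} \cite{Nikolic} then showed that the linearised equations also predict amplification outside the band.

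These works concern either one family of solutions or infinitely weak signals. They leave open whether a deeper or better shaped modulation can gain more. Three-wave truncations \cite{TW} cannot decide this, since they discard the higher harmonics. The CW is known to be orbitally stable when the period is short enough \cite{GH,DGR,GLT,FGL}, but these theorems require the perturbation and its derivative to be small. They do not bound the output sideband power by a multiple of the input one, because a weak seed with high harmonics can have an arbitrarily large Hamiltonian.

Here we obtain three results for the full equation. The first is the exact maximal gain outside the band, for all periodic inputs, in uniform and non-uniform media. The second is a saturation law that stays finite at the band edge, where the linear gain diverges. The third is that this law is asymptotically exact for weak seeds and is attained by the A-type waves.

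Our tool is the Floquet discriminant of the Zakharov-Shabat problem \cite{ZS,MA}. It has been used before as a Morse function on phase space \cite{LM}, and related determinants give conservation laws for rough data \cite{KVZ}. We fix its spectral parameter at zero and study it as a function of the strength of the nonlinearity. A classical interpolation formula \cite{Boas} then gives a sum rule with nonnegative terms. To our knowledge, this sum rule and the nonlinear bounds that follow from it are new.

\section{Theoretical background}

A uniform focusing medium is described by
\begin{equation}\label{nlse}
i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi=0 .
\end{equation}
We treat it as a special case of
\begin{equation}\label{gnlse}
i\psi_z+\tfrac12 d(z)\psi_{tt}+\gamma(z)|\psi|^2\psi=-\tfrac i2\alpha(z)\psi ,
\end{equation}
which is not integrable in general. The medium $0\le z\le Z$ consists of finitely many closed sections, on each of which $d\neq0$, $\gamma$ and $\alpha$ are real and smooth. At a junction, the field is continuous or is multiplied by a positive constant, which models lumped gain or loss. Solutions are smooth in $t$ and have period $T=2\pi/\omega$.

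Let $\langle\cdot\rangle$ be the average over a period. We define
\begin{equation}\label{defs}
P=\langle|\psi|^2\rangle,\quad
\mu=1-\frac{|\langle\psi\rangle|^2}{P},\quad
p=\frac{4\gamma P}{d\,\omega^2}.
\end{equation}
Thus $\mu(z)\in[0,1]$ is the fraction of the power carried by all sidebands together. Its input value is $\mu_0>0$, and the gain is $G=\mu(Z)/\mu_0$. The modulation lies outside the local MI band when $p(z)<1$. Negative $p$ corresponds to a defocusing medium.

Since $P_z=-\alpha P$, the field $u=\psi/\sqrt P$ has unit mean power, is continuous at the junctions, and obeys
\begin{equation}\label{ueq}
iu_z+d\left(\tfrac12u_{tt}+\tfrac14p\,\omega^2|u|^2u\right)=0 .
\end{equation}
For a given profile $u$ and a complex number $s$, put $\tau=t/T$ and solve
\begin{equation}\label{ZSeq}
Y_\tau=sQY,\quad
Q=\begin{pmatrix}0&u\\-u^*&0\end{pmatrix},\quad Y|_{\tau=0}=\mathbf 1 .
\end{equation}
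The function $F(s)=\frac12\operatorname{tr}Y|_{\tau=1}$ is entire. We need three of its properties.

First, $Q$ is anti-Hermitian with norm $|u|$. Gronwall's inequality and $\langle|u|\rangle\le\langle|u|^2\rangle^{1/2}=1$ give
\begin{equation}\label{type}
|F(s)|\le e^{|\operatorname{Im}s|}.
\end{equation}
For real $s$ we have $Y\in SU(2)$, so that $-1\le F\le1$.

Second, a product of an odd number of matrices $Q$ is traceless. The iteration series for (\ref{ZSeq}) therefore shows that $F$ is even. Its $s^2$ coefficient is $-\iint_{\tau'<\tau}\operatorname{Re}[u(\tau)u^*(\tau')]\,d\tau'd\tau=-\frac12|\langle u\rangle|^2$, so
\begin{equation}\label{taylor}
F(s)=1-\tfrac12(1-\mu)s^2+O(s^4).
\end{equation}

Third, when $u$ evolves according to (\ref{ueq}), the derivative of $F$ at fixed $s$ satisfies
\begin{equation}\label{cons}
\partial_zF(s)=0\quad\text{wherever}\quad s^2=\pi^2p(z).
\end{equation}
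To check this standard fact, put $\kappa=s/T$, $U=\kappa Q$ and
\[
V=\frac{id}{2}\begin{pmatrix}\kappa^2|u|^2&\kappa u_t\\ \kappa u_t^*&-\kappa^2|u|^2\end{pmatrix}.
\]
At a point $z$ where $\kappa^2=p\,\omega^2/4$, Eq.~(\ref{ueq}) gives $U_z-V_t+[U,V]=0$. Then $Y_z-VY$ solves the same equation as $Y$, whence $Y_z=VY-YV|_{t=0}$. The trace of this expression vanishes at $t=T$.

We now compare $F$ with its CW value $\cos s$ by forming
\[
R(s)=\frac{2\,[F(s)-\cos s]}{s\sin s}.
\]
This function is even, and $R(0)=\mu$ by (\ref{taylor}). Its only possible singularities are simple poles at $s=\pm\pi n$, $n\ge1$. The residues are $\mp\pi nc_n/2$, where
\begin{equation}\label{cn}
c_n=\frac{4\,[1-(-1)^nF(\pi n)]}{\pi^2n^2}\ \ge\ 0 .
\end{equation}
On the circles $|s|=\pi(N+\frac12)$, $|\sin s|$ exceeds a fixed multiple of $e^{|\operatorname{Im}s|}$. Hence $R=O(1/N)$ there, by (\ref{type}). Cauchy's formula shows that $R$ is the sum of its principal parts. Writing $I(y)=R(\pi\sqrt y)$ and pairing opposite poles, we obtain the sum rule
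\begin{equation}\label{sumrule}
I(y)=\sum_{n\ge1}\frac{n^2}{n^2-y}\,c_n,\qquad \sum_{n\ge1}c_n=\mu .
\end{equation}
It holds for every profile, however deep the modulation.

By (\ref{cons}), $\partial_zI(y)=0$ at $y=p(z)$ if $p<1$. For $p=0$ this is just the conservation of $\mu$ in a linear medium. In a uniform medium $I(p)$ is therefore an invariant, and (\ref{sumrule}) expresses this invariant and $\mu$ through the same nonnegative numbers.

\section{Maximal gain outside the conventional MI band}

Our first result is the following gain law. \emph{Let $p(z)<1$ on $[0,Z]$. Put $g(z)=-\ln[1-p(z)]$ and
\[
S=|g(0)|+\operatorname{Var}g+|g(Z)|,
\]
where $\operatorname{Var}g$ is the total variation on $[0,Z]$, jumps included. Then every periodic solution of (\ref{gnlse}) obeys}
\begin{equation}\label{law}
e^{-S/2}\le G\le e^{S/2}.
\end{equation}
\emph{In particular, for Eq.~(\ref{nlse}) with $\omega^2>4P$, at all distances,}
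\begin{equation}\label{uniform}
G\le\frac1{1-p}=\frac{\omega^2}{\omega^2-4P}.
\end{equation}

For the proof, regard $I$ at a fixed profile as a function of $g=-\ln(1-y)$. From (\ref{sumrule}),
\[
\frac{\partial I}{\partial g}=\sum_{n\ge1}\frac{1-y}{n^2-y}\cdot\frac{n^2c_n}{n^2-y}.
\]
For $y<1$ the first factor lies in $(0,1]$, so $0\le\partial I/\partial g\le I$. The quantity $H=e^{-g/2}I$ then satisfies
\begin{equation}\label{H}
|\partial H/\partial g|\le H/2,\qquad H|_{g=0}=\mu .
\end{equation}
Start from the input profile and move $g$ from $0$ to $g(0)$. Then propagate, keeping $g=g(z)$. Finally, move $g$ from $g(Z)$ back to $0$ at the output profile. Along this path, $H$ goes from $\mu_0$ to $\mu(Z)$. The profile changes only inside the sections, where its change does not contribute to $dH/dz$, by (\ref{cons}). Thus $|d\ln H|\le|dg|/2$ on the whole path. The length of the path in $g$ is $S$, which proves (\ref{law}).

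The bound is sharp: \emph{for uniform lossless sections with any prescribed values $p_1,\dots,p_N<1$, one can choose their lengths and the input so that $G$ is arbitrarily close to $e^{S/2}$.}

To see this, consider a weak modulation,
\[
u=e^{i\phi(z)}\left[1+\epsilon(a+ib)\cos\omega t+O(\epsilon^2)\right].
\]
The expansion is valid over a fixed distance, since smooth solutions depend smoothly on their data. The real amplitudes $a$ and $b$ obey
\[
a_z=\tfrac12d\,\omega^2b,\qquad b_z=-\tfrac12d\,\omega^2(1-p)a,
\]
and $\mu=\frac12\epsilon^2(a^2+b^2)+O(\epsilon^3)$. In section $j$, the point $(a,b)$ runs around an ellipse $(1-p_j)a^2+b^2=\mathrm{const}$. A quarter turn from the $b$ axis to the $a$ axis multiplies $a^2+b^2$ by $e^{g_j}$. This is the known amplification of the linear theory \cite{Nikolic,Agrawal}. The next quarter turn multiplies $a^2+b^2$ by $e^{-g_j}$.

Set $g_0=g_{N+1}=0$. For $0\le j\le N$, let $\nu_j=1$ if $g_{j+1}\ge g_j$, and $\nu_j=-1$ otherwise. We require the point to leave section $j$ on the $b$ axis if $\nu_j=1$, and on the $a$ axis if $\nu_j=-1$. For $j=0$ this fixes the input. For $j\ge1$ it is arranged by a quarter turn or a half turn. As $\epsilon\to0$,
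\[
\ln G\to\sum_{j=1}^Ng_j\frac{\nu_{j-1}-\nu_j}2
=\sum_{j=0}^N\nu_j\frac{g_{j+1}-g_j}2=\frac S2 .
\]

For Eq.~(\ref{nlse}), the condition $p<1$ cannot be relaxed either. If $p>1$, the Akhmediev breather of frequency $\omega$ emerges from an arbitrarily weak seed \cite{AK}, so $G$ is unbounded. We show below that it is also unbounded at $p=1$. Hence the classical cut-off, computed with the total power, is the exact boundary of the region of bounded gain.

\section{Saturation across the band edge}

The right side of (\ref{uniform}) diverges as $p\to1$. Our second result removes this divergence. \emph{For Eq.~(\ref{nlse}), at any frequency, for any periodic input and at any distance,}
\begin{equation}\label{sat}
\mu\left(1-\frac p{\sqrt{1+\mu}}\right)\le\mu_0 .
\end{equation}
\emph{The same holds for Eq.~(\ref{gnlse}), with $\mu=\mu(Z)$ and $p=p(Z)$, if $p(z)$ is nonnegative and nondecreasing.}

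To prove it, we cancel the first pole of $I$ by setting $J(y)=(1-y)I(y)$. Then
\begin{equation}\label{J}
J(y)=c_1+\sum_{n\ge2}c_n\left[n^2-\frac{n^2(n^2-1)}{n^2-y}\right].
\end{equation}
For $y<4$, this function is concave and nonincreasing, and $J(0)=\mu$. Equation (\ref{cons}) gives $\partial_zJ(y)=0$ at $y=p(z)<4$. This includes $p=1$, where $J(1)=4[1+F(\pi)]/\pi^2$.

We may assume that $\mu>0$ and $p\le\sqrt{1+\mu}$, since (\ref{sat}) is otherwise obvious. Then $p(z)\le\sqrt2$ throughout, and $J(p(z))$ does not increase along the medium. At the input it is at most $\mu_0$. For the output profile we thus have
\begin{equation}\label{Jup}
J(p)\le\mu_0 .
\end{equation}

Next we bound $J$ from below for the output profile. Take the auxiliary point
\[
y_*=1+\mu=(1+x)^2,\qquad 0<x\le\sqrt2-1 .
\]
The definition of $J$ and the inequality $F\ge-1$ give
\[
J(y_*)=\frac{2\mu\,[F(\pi+\pi x)+\cos\pi x]}{\pi(1+x)\sin\pi x}
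\ge-\frac{2\mu\tan\frac{\pi x}2}{\pi(1+x)} .
\]
The partial fractions of the tangent yield
\[
\tan\frac{\pi x}2=\frac{4x}\pi\sum_{n=1,3,\dots}\frac1{n^2-x^2}
\le\frac{\pi x}{2(1-x^2)} .
\]
Moreover, $(1+x)(1-x^2)=1+x(1-x-x^2)\ge1$ in our range of $x$. Therefore $J(y_*)\ge-\mu x$. Since $0\le p\le y_*$, concavity gives
\[
J(p)\ge\Big(1-\frac p{y_*}\Big)\mu-\frac p{y_*}\mu x
=\mu\Big(1-\frac p{1+x}\Big).
\]
Together with (\ref{Jup}), this proves (\ref{sat}).

For $0<p<1$, the law (\ref{sat}) shows that a modulation of finite depth always gains strictly less than $1/(1-p)$. Near the edge, it is convenient to rewrite it as
\begin{equation}\label{sat2}
(1-p)\mu+\frac{p\,\mu^2}{1+\mu+\sqrt{1+\mu}}\le\mu_0 .
\end{equation}
At $p=1$ this gives $\mu^2\le(2+\sqrt2)\mu_0$.

Equation (\ref{nlse}) has a global flow on periodic square-integrable data, which is continuous in the mean-square norm \cite{Bourgain}. By approximation, (\ref{uniform}) and (\ref{sat}) hold for all such inputs. The mean-square deviation of $\psi$ from the nearest CW of the same power is $2P(1-\sqrt{1-\mu})$, which lies between $P\mu$ and $2P\mu$. By (\ref{sat2}), the CW is therefore orbitally stable in $L^2$ for all $p\le1$, with no condition on the derivative of the perturbation.

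\section{Optimality of the A-type waves}

For Eq.~(\ref{nlse}), let $M(p,\mu_0)$ be the supremum of $\mu$ over all distances and all inputs with the given $p$ and $\mu_0$. Let $M_A$ be the value of $\mu$ at maximal compression for the A-type wave with the same $p$, started with fraction $\mu_0$ at its point of weakest modulation. Our third result is the following. \emph{If $\mu_0\to0$ while $p>0$ varies in any way with $\limsup p\le1$, then $M/m\to1$ and $M_A/m\to1$, where}
\begin{equation}\label{m}
m=\frac{2\mu_0}{1-p+\sqrt{(1-p)^2+2p\mu_0}} .
\end{equation}
This formula joins the gain $1/(1-p)$ outside the band to the gain $\sqrt{2/\mu_0}$ at its edge. Since $M_A\le M$, it suffices to bound $M$ from above and to evaluate $M_A$.

The number $m$ is the positive root of
\begin{equation}\label{root}
1-p=\mu_0/m-\tfrac12p\,m .
\end{equation}
The right side decreases with $m$. So, if its two coefficients $\mu_0$ and $p/2$ are multiplied by factors in $[1/\theta,\theta]$, the root changes by a factor in the same interval. By continuity, $M$ satisfies (\ref{sat}), and this forces $M\to0$. The denominator in (\ref{sat2}) then tends to 2, and we get $M\le[1+o(1)]\,m$.

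We need one fact about the A-type solutions \cite{AEK,Conforti}. For any $\lambda>0$ and $0<k<1$, the input
\begin{equation}\label{Ain}
\psi=1+i\lambda k\operatorname{cn}(\lambda t,k)
\end{equation}
evolves into a maximally compressed profile that is real up to a constant phase. This is read off from Eqs.~(19)--(21) of Ref.~\cite{Conforti}, taken a quarter of the longitudinal period before $z=0$ and at $z=0$, up to a phase and a shift in $t$. The parameters used there are $\alpha_3=1$, $\rho=1+\lambda^2(2k^2-1)/4$ and $\eta=\lambda^2k\sqrt{1-k^2}/2$.

Let $K$ and $E$ be the complete elliptic integrals. For the input (\ref{Ain}) we have $\omega=\pi\lambda/(2K)$, $P=1/(1-\mu_0)$ and
\[
p\mu_0=\frac{16}{\pi^2}K\left[E-(1-k^2)K\right].
\]
The right side increases from $0$ to $\infty$ with $k$. Every pair $p>0$, $0<\mu_0<1$ is therefore realised, and $k\to0$ in our limit. The normalised input is $u=\sqrt{1-\mu_0}+i\sqrt{\mu_0}\,f$, where $f$ is real and tends uniformly to $\sqrt2\cos2\pi\tau$.

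We first evaluate $J(p)$ at this input. In terms of the Pauli matrices, $Q=i\sigma_2+i\sqrt{\mu_0}f\sigma_1+O(\mu_0)$. At $s=\pi$ and $\tau=1$, variation of constants in (\ref{ZSeq}) gives
\begin{align*}
Y+\mathbf 1&=-i\pi\sqrt{\mu_0}\,\sigma_1\int_0^1fe^{2\pi i\tau\sigma_2}d\tau+O(\mu_0)\\
&=-i\pi\sqrt{\mu_0/2}\,[\sigma_1+o(1)] .
\end{align*}
Since $\det(Y+\mathbf 1)=2+2F(\pi)$, Eq.~(\ref{cn}) gives $c_1=[1+o(1)]\mu_0$. By the sum rule, the other $c_n$ add up to $o(\mu_0)$. The square brackets in (\ref{J}) do not exceed 2 in modulus for $0\le y\le2$. Hence
\begin{equation}\label{Jin}
J(p)=[1+o(1)]\,\mu_0 .
\end{equation}

At maximal compression we can take $u$ real, because a constant phase does not affect $F$. All the matrices $Q(\tau)$ then commute, and $F(s)=\cos(s\sqrt{1-M_A})$. Taylor's formula for $C(\xi)=\cos\sqrt\xi$ gives
\[
J(p)=(1-p)M_A+BM_A^2,\quad B=\frac{(1-p)s^3}{\sin s}\,C''(\xi),
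\]
where $s=\pi\sqrt p$ and $s^2(1-M_A)\le\xi\le s^2$. The coefficient $B$ is bounded for $0<p\le2$. As $p\to1$, we have $(1-p)/\sin s\to2/\pi$ and, because $M_A\to0$, $C''(\xi)\to1/(4\pi^2)$. Thus $B\to1/2$ in that case.

Since $J(p)$ is conserved, this expression equals (\ref{Jin}). It is enough to consider subsequences along which $p$ converges. If the limit is below 1, both $M_A$ and $m$ are asymptotic to $\mu_0/(1-p)$. If the limit is 1, then $M_A$ solves (\ref{root}) with both coefficients multiplied by $1+o(1)$. In either case $M_A/m\to1$, which completes the proof.

\section{Optical fibers}

In Refs.~\cite{Conforti,Source}, the cut-off is defined by the input power of the carrier line, not by the total power. The difference matters for deep modulation. In the fiber experiment of Ref.~\cite{Source}, each sideband was 5.3~dB below the carrier, so that $P\approx1.59$ in units of the carrier power. At 40~GHz ($\omega=2.3809$) this gives $p\approx1.12$, which is inside the band defined by the total power.

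The saturation law covers this convention too. \emph{If the input carrier has unit power and $\omega>2$, every periodic solution of (\ref{nlse}) obeys}
\begin{equation}\label{carrier}
G\le\max\left\{\frac{\omega^2}{\omega^2-4},\ 2+\sqrt2\right\}.
\end{equation}
Indeed, we now have $p=4/[\omega^2(1-\mu_0)]$. If $(1-\mu_0)\sqrt{1+\mu}\ge1$, then (\ref{sat}) gives the first entry. Otherwise,
\[
\mu_0>1-\frac1{\sqrt{1+\mu}}=\frac{\mu}{1+\mu+\sqrt{1+\mu}}\ge\frac\mu{2+\sqrt2},
\]
which gives the second one. Far from the band, the estimate $G\le\omega/(\omega-2)$ is better. It follows from (\ref{uniform}) if $1-\mu_0\ge2/\omega$, and from $G\le1/\mu_0$ otherwise.

The first entry of (\ref{carrier}) is approached by weak phase modulation. It is therefore the exact supremum of the gain for $2<\omega\le2^{5/4}\approx2.378$. At the experimental frequencies of 34 and 37~GHz ($\omega=2.0238$ and $2.2023$), this supremum is 16.3 and 7.6~dB. At 40~GHz it lies between 5.31 and 5.34~dB. For a symmetric three-wave input, these numbers also bound the gain of the first sideband. At 40~GHz, Ref.~\cite{Source} reports a measured gain of 1.7~dB, and a computed gain of 5.2~dB for a weakly modulated A-type wave. No choice of harmonics, phases or fiber length can improve appreciably on the latter figure.

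Real fibers are not transparent, and here the general law (\ref{law}) applies. If $0\le p(z)<1$ is monotone, or rises and then falls, then $S=2\max g$ and
\begin{equation}\label{hump}
G\le\frac1{1-\max p} .
\end{equation}
A lossy span thus obeys the same bound as a transparent one with the same input power. In a uniform fiber with normal dispersion, (\ref{law}) gives $G\le1+|p|$ at all frequencies and powers.

Periodic amplification or dispersion management does produce exponential growth outside the band, by quasi-phase-matching \cite{Matera,SD,Droques}. The sections that attain (\ref{law}) use the same mechanism. Suppose that $p(z)$ makes one rise and one fall between $p_-$ and $p_+<1$ in each period. Then, after $N$ periods,
\begin{equation}
G\le e^{|g(0)|}\left(\frac{1-p_-}{1-p_+}\right)^{N}.
\end{equation}
This limit on the parametric gain takes full account of pump depletion and of all cascaded harmonics.

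\section{Water waves}

Consider deep-water waves with carrier frequency $f_0$ and modulation frequency $f_m$. Let the steepness $\varepsilon$ be the product of the carrier wavenumber and the root-mean-square envelope amplitude. The scaling used in Ref.~\cite{Source} gives $p=2\varepsilon^2f_0^2/f_m^2$.

Dissipation in a tank is commonly modelled by $\alpha>0$ in (\ref{gnlse}). Segur \emph{et al.} \cite{Segur} showed that this term stabilises the wave train against sufficiently small perturbations. Outside the band, we can remove the smallness assumption and give the constant. Damping makes $p(z)$ decrease, so (\ref{hump}) yields
\begin{equation}
G\le\frac{f_m^2}{f_m^2-2\varepsilon^2f_0^2}\qquad\text{for}\quad f_m>\sqrt2\,\varepsilon f_0,
\end{equation}
with $\varepsilon$ taken at the wave maker. The bound does not depend on the damping rate, the length of the tank or the shape of the periodic signal. A measured gain above it would point to effects outside the model, such as the higher-order terms of Dysthe \cite{Dysthe}, wave breaking, or noise that destroys the periodicity.

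\section{Conclusions}

We have found the maximal gain of extraordinary MI over all periodic inputs and all distances. In a uniform medium it is finite exactly when the frequency exceeds the classical cut-off for the total power, and it then coincides with the optimum of the linear theory. The amplification observed in Ref.~\cite{Source} is thus a bounded exchange of power between the carrier and the sidebands. At fixed total power, finite modulation depth lowers the attainable gain and does not widen the unstable band. The A-type waves attain the optimum asymptotically for weak seeds, uniformly up to the band edge.

The condition $p<1$ refers to the fundamental frequency of the whole field. Perturbations with longer periods, to which doubly periodic waves are unstable \cite{Pelinovsky}, do not in general satisfy it. Neither do stable harmonics driven by an unstable fundamental, as in the vector breathers of Ref.~\cite{Sun}. For a prescribed deep modulation, (\ref{sat}) is only an upper bound, and the exact value of $M(p,\mu_0)$ remains open. Since the proofs use nothing but Eq.~(\ref{gnlse}), the same limits hold in plasmas and Bose-Einstein condensates whenever that equation applies.

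\end{document}
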